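\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}

\begin{document}
\title{Centralized Versus Distributed Antennas for Covert Communications in Random Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers a multi-antenna link that hides from randomly located wardens in a Poisson field of interferers. Treating the wardens' detections as independent, Zheng, Wang, Ng, and Yuan found the maximal covert throughput to be invariant to the interferer density. They also observed numerically that a centralized antenna system (CAS) outperforms a distributed one (DAS). Here the observation is proved over the whole parameter range of their model: every DAS, with any placement and power allocation, is strictly outperformed by a CAS at one of its own antenna sites. The independence assumption is then removed. For the exact outage probability, the invariance is shown to hold if and only if there is a single warden, and the deviation is bounded uniformly in the density. The CAS remains superior whenever the tolerated outage probability is below a constant that depends only on the path-loss exponent. This restriction cannot be dropped if each warden maximizes his own detection probability. Finally, the asymptotic throughput gap between the two systems is determined.
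\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{ transmission} can reveal sensitive information even if nobody decodes it. Covert communication therefore asks a transmitter Alice to reach her receiver Bob without being noticed by any warden Willie. If Alice has several antennas and does not know where the wardens are, she must decide whether to keep the antennas together or to spread them out.

\subsection{Previous Works and Motivations}
Over a Gaussian channel, only $O(\sqrt n)$ bits can be sent covertly in $n$ channel uses \cite{Bash}. Interference of uncertain strength permits a positive rate. For one antenna, one warden, and Poisson interferers, He \emph{et al.} \cite{He} showed that the interference-limited covert throughput depends on neither the density nor the power of the interferers. Zheng \emph{et al.} \cite{Zheng} extended this invariance property to $M$ antennas and $N$ random wardens, for both the CAS and the DAS. Related works treat friendly jamming against random wardens \cite{Soltani,Rao} and the fusion of several wardens' observations \cite{Arghavani}.

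The closest work is \cite{Zheng}, and it leaves three issues open. First, its comparison of the two systems is numerical, for the path-loss exponent $\alpha=4$ and a circular array with equal powers. Second, its optimal threshold is derived for $\alpha=4$, and its main throughput result \cite[Proposition 1]{Zheng} uses an approximate connectivity probability. Third, its outage probability \cite[Eqn. (8)]{Zheng} is evaluated as if the detections were independent \cite[Eqn. (12)]{Zheng}. In fact all wardens hear the same interferers, and such interference is spatially correlated \cite{Ganti}.

\subsection{Contributions}
All the results below hold for every $\alpha>2$ and involve no approximation.
\begin{itemize}
\item A warden's optimal detection probability is strictly concave in his mean received power (Theorem \ref{th:concave}). Consequently, under the outage formula of \cite{Zheng}, a CAS beats the DAS for all placements, power allocations, warden distributions, and covertness levels (Theorem \ref{th:ind}).
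\item With correlated detections, the invariance to the interferer density fails for every $N\ge2$. It survives up to a second-order change of the covertness level, uniformly in all other parameters (Theorem \ref{th:inv}).
\item With correlated detections, a CAS still beats the DAS whenever the tolerated outage probability is at most a constant $\epsilon_0(\alpha)$, even against worst-case thresholds (Theorem \ref{th:corr}). Against the thresholds of \cite{Zheng}, the unrestricted statement is false (Theorem \ref{th:counter}).
\item For stringent covertness and many antennas, the throughput ratio of the DAS to the CAS behaves as $\frac{\pi}{4}M^{1-\alpha/2}$ (Corollary \ref{cor:gap}).
\end{itemize}
The proof of concavity uses two theorems of Simon on stable densities \cite{SimonU,SimonB}, and it adapts the factorization method of \cite{SimonB}.

\subsection{Organization and Notations}
Section II gives the model. Sections III and IV treat independent and correlated detections, respectively, and Section V concludes. The longer proofs are in the Appendix.

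\emph{Notations}: $V$, $V_j$, and $V_w$ are independent exponential variables of unit mean, $x_+=\max\{x,0\}$, and $\mathcal B(o,D)$ is the disc of radius $D$ about the origin $o$. The letter $C$ stands for constants that depend only on $\alpha$.

\section{System Model}
The model is the interference-limited one of \cite{Zheng}, with a more general geometry. Bob is at $o$, and the antenna sites are $a_1,\dots,a_M\in\mathbb R^2$, with $r_m=|a_m|>0$. The $N$ wardens are placed independently according to an atomless distribution $\nu$. In \cite{Zheng}, $\nu$ is uniform on $\mathcal B(o,D)$. The interferers have power $P_J$ and form a Poisson point process (PPP) $\Phi$ of density $\lambda_J$.

\subsection{Channel Model}
Each link has path loss $r^{-\alpha}$, $\alpha>2$, and an independent $\mathcal{CN}(0,1)$ fading coefficient. Let $\delta=2/\alpha$ and $\kappa=\pi\Gamma(1+\delta)\Gamma(1-\delta)$. All powers are measured in units of $P_J(\kappa\lambda_J)^{1/\delta}$. The interference at a point $w$ is then
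\begin{equation}\label{eq:Z}
Z_w=\sum_{j\ge1}y_jV_j,\qquad y_j=u_j^{-1/\delta},
\end{equation}
where $u_1<u_2<\cdots$ are the squared distances from $w$ to the interferers, multiplied by $\kappa\lambda_J$. They form a PPP of rate $\Lambda=\pi/\kappa$ on $(0,\infty)$. Hence $Z_w$ is distributed as the positive stable variable $Z$ with $\E e^{-sZ}=e^{-s^\delta}$ \cite[Lemma 1]{Zheng}.

Let $f$ and $F$ be the density and distribution function of $Z$. The following known facts are used.
\begin{itemize}
\item[(F1)] $f$ is smooth on $\mathbb R$ with bounded derivatives, vanishes on $(-\infty,0]$, and is positive on $(0,\infty)$. As $x\to\infty$, $f(x)\sim\delta x^{-1-\delta}/\Gamma(1-\delta)$. This relation may be differentiated, by the series \cite[Eqn. (14.31)]{Sato}.
\item[(F2)] $f^{(k)}$ has exactly $k$ zeros in $(0,\infty)$ \cite{SimonB}. Thus $f'>0$ on $(0,x_0)$ and $f'<0$ on $(x_0,\infty)$ for some $x_0$. Also $f''(x_0)<0$, since $f''$ has a zero on each side of $x_0$.
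\item[(F3)] For $\gamma<1$, the variable $Z^{1-\gamma}$ is unimodal \cite{SimonU}. Equivalently, $x^\gamma f(x)$ is unimodal.
\end{itemize}

In the DAS, antenna $m$ is at $a_m$, has power $P_m$, and cancels the phase of its fading coefficient $h_m$ to Bob. Put $Q=\sum_mP_mr_m^{-\alpha}$ and $\theta_m=P_mr_m^{-\alpha}/Q$. Thus $Q$ is the power level and the probability vector $(\theta_m)$ is the power allocation. Bob receives the power $QG_D$ and a warden at $w$ receives $\mu(w)V_w$, where
\begin{equation}\label{eq:mix}
G_D=\Big(\sum_m\sqrt{\theta_m}|h_m|\Big)^2,\qquad
\mu(w)=\sum_m\theta_m\mu_m(w),\qquad
\mu_m(w)=\frac{Qr_m^\alpha}{|w-a_m|^\alpha}.
\end{equation}

In the CAS at $a_m$, all $M$ antennas are at $a_m$ and use maximal ratio transmission with total power $Qr_m^\alpha$. Bob receives $QG_C$ with $G_C=\sum_k|h_k|^2$, and the warden receives $\mu_m(w)V_w$. By the Cauchy--Schwarz inequality,
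\begin{equation}\label{eq:CS}
G_D<G_C\quad\text{almost surely if }M\ge2.
\end{equation}
The definitions below apply to the CAS with $\mu_m$ in place of $\mu$.

\subsection{Detection of Covert Communications}
As in \cite{Zheng}, a warden with radiometer threshold $\xi$ detects Alice exactly when $Z_w\le\xi<Z_w+\mu(w)V_w$. For a mean received power $\mu$, this event has probability
\begin{equation}\label{eq:g}
g(\xi,\mu)=\int_0^\xi e^{-(\xi-x)/\mu}f(x)\,dx=\mu\,\E f(\xi-\mu V)=F(\xi)-\E F(\xi-\mu V).
\end{equation}
Define $p(\mu)=\max_\xi g(\xi,\mu)$ and $\bar p=\int p(\mu(w))\,\nu(dw)$.

The wardens do not collude. They follow a common \emph{rule}, which gives each warden a threshold depending on his own location and possibly on private randomness. The \emph{local rule}, used in \cite{Zheng}, takes the threshold that attains $p(\mu(w))$.

\subsection{Performance Metrics}
\subsubsection{Covert Outage Probability}
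For a given rule, let $X=X(\Phi)$ be the conditional probability, given $\Phi$, that one randomly placed warden detects Alice. The detections are independent given $\Phi$. Hence at least one warden detects Alice with probability $\E\phi(X)$, where $\phi(x)=1-(1-x)^N$. Three outage probabilities are considered:
\[
\Oc_{\rm ind}=\phi(\bar p),\qquad
\Oc_{\rm loc}=\E\phi(X)\ \text{under the local rule},\qquad
\Oc_{\rm wc}=\sup_{\rm rules}\E\phi(X).
\]
The first is the formula of \cite[Theorem 2]{Zheng}. The second is the exact outage probability for the same thresholds, and the third is the exact worst case. Since $\phi$ is concave and $\E X\le\bar p$, with equality for the local rule,
\begin{equation}\label{eq:order}
\bar p\le\Oc_{\rm loc}\le\Oc_{\rm wc}\le\Oc_{\rm ind}\le N\bar p.
\end{equation}

\subsubsection{Covert Throughput}
Let $G$ be $G_C$ or $G_D$. At the rate $\ln(1+\beta)$, the connectivity probability is $\Pb\{QG\ge\beta Z\}$. Maximizing their product over $\beta=Qb$ gives
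\begin{equation}\label{eq:T}
T(Q,G)=\max_{b>0}\ \ln(1+Qb)\,\E F(G/b).
\end{equation}
The maximum is attained, because
\begin{equation}\label{eq:markov}
\E F(G/b)\le b^{-2}\,\E[G^2]\,\E[Z^{-2}]<\infty.
\end{equation}
The function $T$ is continuous and strictly increasing in $Q$. It also increases strictly when $G$ is replaced by an almost surely larger variable.

For $\epsilon\in(0,1)$, the maximal covert throughput is
\[
\Tc=T(Q^*,G),\qquad Q^*=\max\{Q:\Oc\le\epsilon\}.
\]
It is written $\Tc_{\rm ind}$, $\Tc_{\rm loc}$, or $\Tc_{\rm wc}$, according to the constraint. The level $Q^*$ exists by \eqref{eq:order}, since each $\Oc$ is lower semicontinuous in $Q$ and $\bar p$ increases strictly and continuously from $0$ to $1$.

\section{Independent Detections}
\subsection{Optimal Detection Threshold}
By \eqref{eq:mix}, the mean power that a warden receives from the DAS is an average of those he would receive from the $M$ centralized systems. The comparison thus depends on whether $p$ is concave. This is not automatic, since $p$ is a maximum over thresholds. It rests on the following property of $\rho=-f'/f$.

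\begin{lemma}\label{lem:shape}
Let $\xi>x_0$ and $a=(\xi-1/\rho(\xi))_+$. Then $(x-a)\rho(x)\le(\xi-a)\rho(\xi)$ for all $x\in(a,\xi)$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:shape}.
\end{IEEEproof}

\begin{theorem}\label{th:concave}
For all $\alpha>2$ and $\mu>0$, the function $g(\cdot,\mu)$ first increases and then decreases. Its unique maximizer $\xi_o(\mu)$ is smooth in $\mu$, and
\[
0<\mu\xi_o'(\mu)\le\xi_o(\mu),\qquad p''(\mu)<0.
\]
\end{theorem}
\begin{IEEEproof}
From \eqref{eq:g},
\begin{equation}\label{eq:gxi}
\partial_\xi g=f(\xi)-g/\mu=\mu\,\E f'(\xi-\mu V)=e^{-\xi/\mu}\int_0^\xi e^{x/\mu}f'(x)\,dx.
\end{equation}
The last integral increases up to $x_0$ and then strictly decreases. It must become negative, because $g\to0$ as $\xi\to\infty$. Hence $\partial_\xi g$ has a unique positive zero $\xi=\xi_o(\mu)>x_0$. At this zero $\partial_\xi^2g=f'(\xi)<0$, so $\xi_o$ is smooth. With $Y=\xi-\mu V$,
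\begin{equation}\label{eq:stat}
\E f'(Y)=0,\qquad \E f(Y)=f(\xi).
\end{equation}
The variable $f'(Y)$ is negative for $V<v_0=(\xi-x_0)/\mu$ and nonnegative otherwise. So for nondecreasing $k$,
\begin{equation}\label{eq:cov}
\E[k(V)f'(Y)]=\E[(k(V)-k(v_0))f'(Y)]\ge0,
\end{equation}
with strict inequality for $k(v)=v$. Put $b=\xi_o'(\mu)$. Differentiating the second identity in \eqref{eq:stat} gives
\[
b\rho(\xi)f(\xi)=\E[Vf'(Y)]>0.
\]

Let $a$ be as in Lemma \ref{lem:shape}. Integration by parts gives $\mu\E[Vf'(Y)]=\E[(1-V)f(Y)]<f(\xi)$, so $\mu b<1/\rho(\xi)$. If $a=0$, then \eqref{eq:stat} and Lemma \ref{lem:shape} also give
\[
\mu\E[Vf'(Y)]=-\E[Yf'(Y)]\le\xi\rho(\xi)f(\xi),
\]
so $\mu b\le\xi$. In both cases $0<\mu b\le\xi-a$.

For $V<b$ it follows that $Y-a\ge(\xi-a)(1-V/b)>0$. Lemma \ref{lem:shape} then yields $(b-V)\rho(Y)\le b\rho(\xi)$, an inequality which is trivial if $\rho(Y)\le0$. Now differentiate $p=F(\xi_o)-\E F(Y)$ twice. Using \eqref{eq:stat}, and then \eqref{eq:cov} with $k(v)=(v-b)_+^2$,
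\begin{align*}
p''(\mu)&=b^2f'(\xi)-\E[(b-V)^2f'(Y)]\le b^2f'(\xi)-\E[(b-V)_+^2f'(Y)]\\
&\le b\rho(\xi)\big(\E[(b-V)_+f(Y)]-bf(\xi)\big).
\end{align*}
The last expression is negative by \eqref{eq:stat}.
\end{IEEEproof}

\subsection{Covert Throughput Maximization}
\begin{theorem}\label{th:ind}
Let $\alpha>2$, $M\ge2$, $N\ge1$, and $\epsilon\in(0,1)$. For every $\nu$, every placement, and every power allocation, the CAS at one of the sites $a_m$ has a strictly larger $\Tc_{\rm ind}$ than the DAS. If $\nu$ is rotation invariant and all $r_m$ are equal, as in \cite{Zheng}, this holds at every site.
\end{theorem}
\begin{IEEEproof}
Run all the systems at the optimal level $Q^*$ of the DAS. By \eqref{eq:mix} and Theorem \ref{th:concave},
\[
\sum_m\theta_m\int p(\mu_m(w))\,\nu(dw)\le\int p(\mu(w))\,\nu(dw).
\]
So the CAS at some site meets the covertness constraint, and its throughput is strictly larger by \eqref{eq:CS}. The last claim follows by symmetry.
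\end{IEEEproof}

The same proof covers thermal noise of known power, which merely shifts the thresholds and adds to Bob's interference. It remains to choose the rate of the CAS. The next result is the exact counterpart of \cite[Theorem 5]{Zheng}.

\begin{proposition}
For all $Q$, $M$, and $\alpha$, the function $\ln(1+\beta)\Pb\{QG_C\ge\beta Z\}$ is strictly log-concave in $\ln\beta$. Its only stationary point therefore gives the optimal rate.
\end{proposition}
\begin{IEEEproof}
For $c>0$, the function $xf-cF$ vanishes at $0$ and has derivative $x^c(x^{1-c}f)'$. By (F3), it cannot pass from a negative to a positive value. As $c$ is arbitrary, $xf/F$ is nonincreasing, which means that $F(e^t)$ is log-concave. The density of $\ln G_C$ is proportional to $\exp(Mt-e^t)$ and is also log-concave. Convolution preserves log-concavity \cite{Prekopa}, so $\E F(QG_Ce^{-t})$ is log-concave in $t=\ln\beta$. Finally, the derivative of $\ln\ln(1+e^t)$ is $\beta/[(1+\beta)\ln(1+\beta)]$, which strictly decreases.
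\end{IEEEproof}

\section{Correlated Detections}
\subsection{Covert Outage Probability}
Fix $w$, and let $f_\Phi$ be the conditional density of $Z_w$ given $\Phi$. By \eqref{eq:Z}, it is a convolution of exponential densities. The $j$-th factor is bounded by $1/y_j$. Its distributional derivative has total variation $2/y_j$ and is at least $-1/y_j$ times the factor. Therefore
\begin{equation}\label{eq:fphi}
\|f_\Phi^{(k)}\|_\infty\le2^ky_{k+1}^{-k-1},\qquad -f_\Phi'\le f_\Phi/y_1.
\end{equation}
Each $1/y_j$ has finite moments of all positive orders.

\begin{lemma}\label{lem:second}
There is a constant $K=K(\alpha)$ such that $\Oc_{\rm loc}\le\epsilon<1/K$ implies $N\bar p\le\epsilon/(1-K\epsilon)$.
\end{lemma}
\begin{IEEEproof}
Given $\Phi$, a warden with mean received power $\mu$ detects Alice with probability at most $\min\{1,\mu/y_1\}$. The $L^2$ norm of this bound is at most $C\min\{1,\mu\}\le Cp(\mu)/p(1)$, because $p$ is increasing and concave. Minkowski's inequality gives $\E X^2\le K\bar p^2$. If $n$ counts the detections under the local rule, then
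\[
\Oc_{\rm loc}\ge\frac{(\E n)^2}{\E n^2}\ge\frac{N\bar p}{1+KN\bar p}.
\]
Rearranging proves the lemma.
\end{IEEEproof}

\subsection{The Invariance Property}
\begin{theorem}\label{th:inv}
The following statements hold for every CAS and every DAS.
\begin{enumerate}
\item None of the three throughputs depends on $P_J$, and $\Tc_{\rm ind}$ does not depend on $\lambda_J$. For $N=1$ the three coincide.
\item For $N\ge2$, one has $\Tc_{\rm ind}<\Tc_{\rm wc}\le\Tc_{\rm loc}$ at every $\lambda_J$, while $\Tc_{\rm loc}\to\Tc_{\rm ind}$ as $\lambda_J\to\infty$. Thus neither $\Tc_{\rm wc}$ nor $\Tc_{\rm loc}$ is invariant to $\lambda_J$.
\item For every $\lambda_J$ and every $\epsilon<1/(1+K)$,
\[
\Tc_{\rm ind}(\epsilon)\le\Tc_{\rm wc}(\epsilon)\le\Tc_{\rm loc}(\epsilon)\le\Tc_{\rm ind}\Big(\frac{\epsilon}{1-K\epsilon}\Big).
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Part 1 is the scaling argument of \cite{He,Zheng}. The normalized model does not involve $P_J$, and neither $\bar p$ nor $T$ involves $\lambda_J$. The case $N=1$ follows from \eqref{eq:order}. Part 3 follows from \eqref{eq:order} and Lemma \ref{lem:second}. Part 2 is proved in Appendix \ref{app:inv}.
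\end{IEEEproof}

\subsection{Covert Throughput Maximization}
A warden's detection matters only when all the others fail. Under correlation, this reweights the interferer configurations. For a fixed $w$ and a weight $W=W(\Phi)\in[0,1]$, define
\[
\psi=\E[Wf_\Phi],\qquad g_W(\xi,\mu)=\int_0^\xi e^{-(\xi-x)/\mu}\psi(x)\,dx.
\]
The next lemma shows that concavity withstands a mild reweighting.

\begin{lemma}\label{lem:weight}
There is $\eta=\eta(\alpha)>0$ with the following property. If
\begin{equation}\label{eq:W}
\E[1-W]\le\eta\quad\text{and}\quad\E[1-W\mid u_1]\le\eta e^{\Lambda u_1},
\end{equation}
then $g_W(\cdot,\mu)$ has a unique maximizer $\xi_W(\mu)$, and both $g_W(\xi_o(\mu),\mu)$ and $g_W(\xi_W(\mu),\mu)$ are concave in $\mu\in(0,\infty)$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:weight}.
\end{IEEEproof}

\begin{theorem}\label{th:corr}
There is $\epsilon_0>0$, depending only on $\alpha$, such that for all $\epsilon\le\epsilon_0$ and all $\lambda_J>0$, Theorem \ref{th:ind} holds with $\Tc_{\rm ind}$ replaced by $\Tc_{\rm loc}$ or by $\Tc_{\rm wc}$.
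\end{theorem}
\begin{IEEEproof}
Take $\epsilon_0=\eta/(1+K\eta)$, and run all the systems at the optimal level of the DAS. By \eqref{eq:order} and Lemma \ref{lem:second}, the DAS has $N\bar p\le\eta$. Let $X$ belong to any rule against the DAS, and put $W=(1-X)^{N-1}$.

This weight satisfies \eqref{eq:W} at every $w$. Indeed, $1-W\le NX$ gives the first condition. For the second, condition on the interferer nearest to $w$ being at $z$. Then $\Phi$ is distributed as $\Phi'\cup\{z\}$, where the PPP $\Phi'$ is conditioned on a void event of probability $e^{-\Lambda u_1}$. An extra interferer at a fixed point only shifts each threshold by an independent amount. Hence, without the conditioning, $\E X(\Phi'\cup\{z\})\le\bar p$. It follows that $\E[1-W\mid z]\le e^{\Lambda u_1}N\bar p$.

Let $X_m$ belong to a rule against the CAS at $a_m$. Since $\phi$ is concave and $\phi'(X)=NW$,
\begin{equation}\label{eq:tangent}
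\sum_m\theta_m\E\phi(X_m)\le\E\phi(X)+N\,\E\Big[W\Big(\sum_m\theta_mX_m-X\Big)\Big].
\end{equation}
Here $\E[WX]$ is the average of $g_W(\xi,\mu(w))$ over a warden's location and threshold, and likewise for $X_m$. If all the rules are local, the last term is nonpositive by \eqref{eq:mix} and Lemma \ref{lem:weight}.

For the worst case, let $t\in(0,1)$, and choose $X$ with $\E\phi(X)\ge\Oc_{\rm wc}-t^2$, where $\Oc_{\rm wc}$ refers to the DAS. Let $\tilde X$ belong to the thresholds $\xi_W(\mu(w))$. Switching to these thresholds with probability $t$ is again a rule. As $|\phi''|\le N^2$,
\[
\Oc_{\rm wc}\ge\E\phi\big(X+t(\tilde X-X)\big)\ge\Oc_{\rm wc}-t^2+tN\E[W(\tilde X-X)]-N^2t^2.
\]
For arbitrary rules against the centralized systems, Lemma \ref{lem:weight} gives $\sum_m\theta_m\E[WX_m]\le\E[W\tilde X]$. The right side of \eqref{eq:tangent} is therefore at most $\Oc_{\rm wc}+(1+N^2)t$. Take the supremum over these rules and let $t\to0$.

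In both cases, the $\theta$-average of the centralized outage probabilities is at most $\epsilon$. Some CAS therefore meets the constraint, and \eqref{eq:CS} completes the proof.
\end{IEEEproof}

For the local rule, a restriction on $\epsilon$ is necessary, even for the circular array of \cite{Zheng}.

\begin{theorem}\label{th:counter}
Let $\alpha>2$ and $M\ge2$. Let the sites be equally spaced on the unit circle, with $\theta_m=1/M$, and let $\nu$ be uniform on $\mathcal B(o,D)$. There exist $D<1$, $N$, $\lambda_J$, and $\epsilon\in(0,1)$ for which the DAS has a strictly larger $\Tc_{\rm loc}$ than the CAS at any of its sites.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:counter}.
\end{IEEEproof}

\subsection{Throughput Gap}
Define $\tau(G)=\max_{b>0}b\,\E F(G/b)$ and $J=\int_{\mathbb R^2}p(|w|^{-\alpha})\,dw$. The integral is finite, since $p(\mu)\le\min\{1,f(x_0)\mu\}$.

\begin{corollary}\label{cor:gap}
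Let $\nu$ be uniform on $\mathcal B(o,D)$. Let the sites be distinct, with $r_m=r<D$ and $\theta_m=1/M$. Under each of the three constraints, as $\epsilon\to0$,
\[
\Tc^{\rm CAS}\sim\tau(G_C)\Big(\frac{\pi D^2\epsilon}{NJr^2}\Big)^{\alpha/2},\qquad
\frac{\Tc^{\rm DAS}}{\Tc^{\rm CAS}}\to M^{1-\alpha/2}\,\frac{\tau(G_D)}{\tau(G_C)}.
\]
Moreover, $\tau(G_C)\sim M\tau(1)$ and $\tau(G_D)\sim\frac\pi4M\tau(1)$ as $M\to\infty$.
\end{corollary}
\begin{IEEEproof}
The concave function $p$ is subadditive, so the DAS has $\bar p\le M(Q/M)^\delta Jr^2/(\pi D^2)$. This bound is asymptotically exact as $Q\to0$. To see this, integrate over fixed disjoint discs about the sites, keeping only the central antenna in each disc. The CAS obeys the same formula with $M=1$.

By \eqref{eq:order} and Lemma \ref{lem:second}, $N\bar p\sim\epsilon$ at $Q^*$. Since $T(Q,G)\sim Q\tau(G)$ as $Q\to0$, the first two claims follow. Finally, $G_C/M\to1$ and $G_D/M\to\pi/4$ in $L^2$. By \eqref{eq:markov}, the functions maximized in $\tau(G_C/M)$ and $\tau(G_D/M)$ converge uniformly in $b$. The identity $\tau(cG)=c\tau(G)$ gives the last claim.
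\end{IEEEproof}

\begin{remark}
In this regime the DAS throughput scales as $M^{2-\alpha/2}$, so it grows without bound in $M$ only if $\alpha<4$. If instead $r>D$, then $\mu(w)/Q$ is bounded on the disc and the throughput has the larger order $\epsilon$. The throughput is thus not decreasing in $r$ in general. The contrary clause of \cite[Proposition 1]{Zheng} does not account for the dependence of the permitted power on $r$.
\end{remark}

\section{Conclusions}
Under the outage formula of \cite{Zheng}, centralizing the antennas is optimal for all parameters. Once the wardens' common interferers are accounted for, the invariance to the interferer density is exact only for one warden, but centralization remains optimal for $\epsilon\le\epsilon_0(\alpha)$. The constant $\epsilon_0$ has not been evaluated. For the local rule such a restriction is necessary. Whether it is necessary for worst-case rules is not settled here.

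\appendices
\section{Proof of Lemma \ref{lem:shape}}\label{app:shape}
Suppose that the inequality fails at some $x\in(a,\xi)$.

If $\xi\rho(\xi)<1$, then $a=0$. Choose $\gamma$ strictly between $\xi\rho(\xi)$ and $\min\{1,x\rho(x)\}$. The function $y^\gamma f(y)$ has a negative derivative at $x$ and a positive one at $\xi$, contradicting (F3).

If $\xi\rho(\xi)\ge1$, then $(\xi-a)\rho(\xi)=1$. For $a'$ slightly larger than $a$, one has $(x-a')\rho(x)>1>(\xi-a')\rho(\xi)$. Put $h(y)=((y-a')f(y))'$. This function is negative somewhere in $(0,a')$, positive at $a'$, negative at $x$, and positive at $\xi$. It therefore suffices to show that $h$ changes sign at most twice. The argument adapts the factorization in \cite{SimonB}.

The following representation is used \cite[Theorems 6.10 and 7.3]{SSV}. A nonzero function is a Stieltjes function, that is, $R(s)=c_0+\int_{[0,\infty)}(s+t)^{-1}\sigma(dt)$ with $c_0\ge0$ and $\sigma\ge0$, if and only if
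\begin{equation}\label{eq:exp}
\ln R(s)=\ln R(1)+\int_0^\infty\Big(\frac1{s+t}-\frac1{1+t}\Big)\chi(t)\,dt
\end{equation}
for an exponent $0\le\chi\le1$. By Stieltjes inversion, $\chi(t)=-\pi^{-1}\arg R(-t+i0)$ almost everywhere.

Define $\omega>0$ by $a'=\delta\omega^{\delta-1}$. The Laplace transform of $h$ is
\[
s(\delta s^{\delta-1}-a')e^{-s^\delta}=-\delta s(s-\omega)R(s)e^{-s^\delta},
\]
where
\[
R(s)=\frac{\omega^{\delta-1}-s^{\delta-1}}{s-\omega}=\frac{\sin\pi\delta}{\pi}\int_0^\infty\frac{t^{\delta-1}\,dt}{(\omega+t)(s+t)}.
\]
Thus $R$ is a Stieltjes function. Since $(\omega+t)R(-t+i0)=t^{\delta-1}e^{-i\pi(1-\delta)}-\omega^{\delta-1}$, its exponent increases continuously from $1-\delta$ to $1$. The function $e^{-s^\delta}$ has the form \eqref{eq:exp} with the unbounded exponent $t^\delta\sin(\pi\delta)/\pi$. Hence the exponent $\chi$ of $R(s)e^{-s^\delta}$ increases continuously from $1-\delta$ to infinity.

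Define $t_n$ by $\chi(t_n)=n$ for $n\ge1$. Then $t_n$ has order $n^{1/\delta}$, so $\sum_n1/t_n<\infty$. Splitting $\chi$ into its fractional and integer parts gives
\[
R(s)e^{-s^\delta}=S(s)\prod_{n\ge1}(1+s/t_n)^{-1},
\]
where $S$ is a Stieltjes function. The fractional part of $\chi$ has infinite integral against $dt/(1+t)$, so $S(\infty)=0$. Therefore $S$ is the Laplace transform of a function $c(y)=\int e^{-ty}\sigma(dt)$, $y>0$, extended by zero to $y\le0$.

Let $q$ be the convolution of $c$ with the law of $\sum_nV_n/t_n$. Its Laplace transform $R(s)e^{-s^\delta}$ decays faster than any power on vertical lines. So $q$ is smooth, and $h=-\delta(q''-\omega q')$. For $\ell>0$, define
\[
\Delta c(y)=c(y+2\ell)-(1+e^{\omega\ell})c(y+\ell)+e^{\omega\ell}c(y).
\]
This function vanishes for $y<-2\ell$ and is positive on $(-2\ell,-\ell)$. It is negative on $(-\ell,0)$, because $c$ is nonincreasing on $(0,\infty)$. For $y>0$ it equals
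\[
\int e^{-ty}(1-e^{-t\ell})(e^{\omega\ell}-e^{-t\ell})\,\sigma(dt)\ge0.
\]
So $\Delta c$ changes sign at most twice.

Convolution with an exponential density maps a function $k$ to $te^{-ty}\int_{-\infty}^ye^{tz}k(z)\,dz$, which has no more sign changes than $k$. After one such convolution, $\Delta c$ becomes bounded and continuous. The successive convolutions therefore converge pointwise to $\Delta q$. Pointwise limits create no new sign changes. Hence $\Delta q$, and then $q''-\omega q'=\lim_{\ell\to0}\ell^{-2}\Delta q$, change sign at most twice. \hfill\IEEEQED

\section{Proof of Theorem \ref{th:inv}, Part 2}\label{app:inv}
Let $Q_0$ solve $\Oc_{\rm ind}=\epsilon$, and let $p_0>0$ be the value of $\bar p$ at $Q_0$.

\emph{Strict inequality.} Suppose that $\Oc_{\rm wc}>\epsilon$ for all $Q>Q_0$. Then there are levels $Q_n\downarrow Q_0$ and rules with
\[
\phi(p_0)<\E\phi(X_n)\le\phi(\E X_n)\le\phi(\bar p(Q_n))\to\phi(p_0).
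\]
Hence $\E X_n\to p_0$. Since $\phi$ is strictly concave for $N\ge2$, also $X_n\to p_0$ in probability.

Let $w$ be a warden's location, $\xi_n$ his threshold, and $\mu^{(n)}(w)$ his mean received power at level $Q_n$. The nonnegative difference $p(\mu^{(n)}(w))-g(\xi_n,\mu^{(n)}(w))$ tends to zero in mean. Its first term is at least $p(\mu^{(0)}(w))>0$, while $g(\xi,\mu^{(n)}(w))\le g(\xi,\mu^{(1)}(w))\to0$ as $\xi\to\infty$. The thresholds are therefore tight. Choose $L$ with $\Pb\{|w|>L\text{ or }\xi_n>L\}\le p_0/4$ for all $n$.

If at least $k$ interferers lie in the unit disc, then every warden with $|w|\le L$ has $Z_w\ge c(V_1+\dots+V_k)$, where $c>0$ does not depend on $k$. For large $k$ this forces $X_n\le p_0/2$ for all $n$, on a fixed event of positive probability. This contradicts $X_n\to p_0$. So some $Q>Q_0$ is feasible, and $\Tc_{\rm wc}>\Tc_{\rm ind}$.

\emph{The limit.} For the local rule, $0\le\Oc_{\rm ind}-\Oc_{\rm loc}\le N^2\operatorname{Var}X$. The variance is the $\nu\otimes\nu$-average of the covariance between the detection indicators at $w$ and $w'$, and $w\ne w'$ almost surely.

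By scaling, $(Z_w,Z_{w'})$ is distributed as the normalized interference of a unit-density PPP at two points a distance $\sqrt{\lambda_J}|w-w'|$ apart. Draw about each point a disc with half this distance as its radius. The two discs contribute independently, and the remaining interference at each point tends to zero in probability as $\lambda_J\to\infty$. So the pair converges in law to two independent copies of $Z$. Since $F$ is continuous, the convergence is uniform over rectangles.

Given $V_w$ and $V_{w'}$, joint detection is a rectangle event for $(Z_w,Z_{w'})$. Dominated convergence now gives $\sup_Q\operatorname{Var}X\to0$. As $\Oc_{\rm ind}$ is strictly increasing in $Q$, the optimal level under $\Oc_{\rm loc}$ tends to $Q_0$. \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:weight}}\label{app:weight}
\emph{Step 1: $\psi$ is close to $f$.} By \eqref{eq:fphi}, \eqref{eq:W}, and the Cauchy--Schwarz inequality,
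\begin{equation}\label{eq:close}
\|\psi^{(k)}-f^{(k)}\|_\infty\le C\sqrt\eta,\qquad 0\le k\le3.
\end{equation}
For $0<\zeta<1/2$, separating the first term of \eqref{eq:Z} gives
\[
f_\Phi(x)\le y_1^{-1}e^{-\zeta x/y_1}\,\Xi,\qquad
\Xi=\E\Big[\exp\Big(\zeta\sum_{j\ge2}y_jV_j/y_1\Big)\Bigm|\Phi\Big].
\]
Fix $\zeta=\zeta(\alpha)$ small. Jensen's inequality and the generating functional of the PPP give
\[
\E[\Xi^2\mid u_1]\le\exp\Big(\Lambda u_1\int_1^\infty\frac{2\zeta\,dv}{v^{1/\delta}-2\zeta}\Big)\le e^{\Lambda u_1}.
\]
Hence $\E[(1-W)\Xi\mid u_1]\le\sqrt\eta\,e^{\Lambda u_1}$. Since $u_1$ has density $\Lambda e^{-\Lambda u}$, for $k=0,1$,
\[
\E[(1-W)f_\Phi(x)y_1^{-k}]\le\Lambda\sqrt\eta\int_0^\infty u^{(1+k)/\delta}e^{-\zeta xu^{1/\delta}}du\le C\sqrt\eta\,x^{-1-k-\delta}.
\]
Combine this with (F1) and the second bound in \eqref{eq:fphi}. There is $x_1=x_1(\alpha)$ such that, for small $\eta$ and all $x\ge x_1$,
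\begin{equation}\label{eq:tail}
(1-C\sqrt\eta)f(x)\le\psi(x)\le f(x),\qquad -x\psi'(x)\ge(1+\delta/2)f(x).
\end{equation}

\emph{Step 2: large $\mu$.} In this step, limits are taken as $\mu\to\infty$ and $\eta\to0$ jointly, and they are uniform in $W$. Let $\xi$ be either $\xi_o(\mu)$ or a maximizer of $g_W(\cdot,\mu)$. Since $0\le g-g_W\le\eta$ and $p(\mu)\to1$, both $g_W(\xi,\mu)$ and $g(\xi,\mu)$ tend to $1$. The bounds $g\le F(\xi)$ and $g\le e^{-\xi/(2\mu)}+1-F(\xi/2)$ then give $\xi\to\infty$ and $\xi/\mu\to0$.

Formula \eqref{eq:gxi} holds for $g_W$ with $\psi$ in place of $f$. By \eqref{eq:tail}, $\partial_\xi g_W$ has at most one zero in $[x_1,\infty)$, and that zero is simple. So $\xi_W$ is unique and smooth. Moreover, $f(\xi_o)=p/\mu$ and $\psi(\xi_W)=g_W/\mu$. For both choices of $\xi$, it follows that $f(\xi)\sim\psi(\xi)\sim1/\mu$. Direct differentiation, with $0\le\partial_\mu g_W\le\xi/\mu^2$, now yields
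\begin{align*}
\partial_\xi g_W&=\psi(\xi)-g_W/\mu=o(1/\mu),\\
\partial_\xi^2g_W&=\psi'(\xi)-\partial_\xi g_W/\mu\le-1/(\mu\xi),\\
\partial_\xi\partial_\mu g_W&=g_W/\mu^2-\partial_\mu g_W/\mu\sim\mu^{-2},\\
\partial_\mu^2g_W&=\int_0^\xi\Big(\frac{(\xi-x)^2}{\mu^4}-\frac{2(\xi-x)}{\mu^3}\Big)e^{-(\xi-x)/\mu}\psi(x)\,dx\sim-\frac{2\xi}{\mu^3}.
\end{align*}
The last line uses $\psi\le f$ and $\int\psi\ge1-\eta$. By completing the square in $\xi'$, the second derivative of $g_W(\xi(\mu),\mu)$ is at most
\begin{equation}\label{eq:second}
\partial_\mu^2g_W+\frac{(\partial_\xi\partial_\mu g_W)^2}{|\partial_\xi^2g_W|}+\xi''\partial_\xi g_W\le-(1+o(1))\frac{\xi}{\mu^3}+\xi''\partial_\xi g_W.
\end{equation}

For $\xi_W$, the last term vanishes. For $\xi_o$, note that $0\le p'\le1/\mu$ and $0>p''\ge\partial_\mu^2g\ge-2\xi_o/\mu^3$. Hence $(p/\mu)''=O(\mu^{-3})$. Differentiate $f(\xi_o)=p/\mu$ twice, and use (F1) together with $0<\xi_o'\le\xi_o/\mu$. This gives $\xi_o''=O(\xi_o/\mu^2)$, so the last term of \eqref{eq:second} is $o(\xi/\mu^3)$. There is thus $\mu_*=\mu_*(\alpha)$ such that both second derivatives are negative for all $\mu\ge\mu_*$ and all small $\eta$.

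\emph{Step 3: $\mu\le2\mu_*$.} The functions $j=\E f(\xi-\mu V)=g/\mu$ and $j_W=\E\psi(\xi-\mu V)=g_W/\mu$ are smooth up to $\mu=0$. By \eqref{eq:close}, their derivatives up to order three differ by $O(\sqrt\eta)$.

By Theorem \ref{th:concave} and (F2), $j(\cdot,\mu)$ has a unique nondegenerate maximum for each $\mu\in[0,2\mu_*]$. Also $j\to0$ as $\xi\to\infty$, uniformly on this interval. By the implicit function theorem, $\xi_o$ is smooth there, with $\xi_o(0)=x_0$ and $\xi_o'(0)=1$. For small $\eta$, it follows that $j_W(\cdot,\mu)$ has a unique nondegenerate maximizer $\xi_W(\mu)$, which tends uniformly to $\xi_o(\mu)$ as $\eta\to0$.

Let $v_W(\mu)$ be the value of $j_W$ along either curve $\xi(\mu)$, and let $v=p/\mu$. Then $v_W''\to v''$ uniformly as $\eta\to0$. For $\xi_o$ this is immediate, and for $\xi_W$ it follows from
\[
v_W''=\partial_\mu^2j_W-(\partial_\xi\partial_\mu j_W)^2/\partial_\xi^2j_W.
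\]
In both cases $v_W'(0)=\psi'(\xi(0))(\xi'(0)-1)=0$, and likewise $v'(0)=0$. Consequently,
\[
\frac{(\mu v_W)''}{\mu}=v_W''(\mu)+\frac2\mu\int_0^\mu v_W''(t)\,dt\ \longrightarrow\ \frac{p''(\mu)}{\mu}
\]
uniformly on $(0,2\mu_*]$. The limit is continuous and negative by Theorem \ref{th:concave}, and it tends to $3f''(x_0)<0$ as $\mu\to0$. So it is bounded away from zero, and $(\mu v_W)''<0$ for small $\eta$. \hfill\IEEEQED

\section{Proof of Theorem \ref{th:counter}}\label{app:counter}
The variable $G=MG_D=(\sum_m|h_m|)^2$ exceeds $G_C$ almost surely. Choose $Q_1>1$ with $T(Q_1,G_C)<T(1,G)=T(M,G_D)$. It suffices to make the DAS feasible at $Q=M$ and the CAS infeasible at all $Q\ge Q_1$. By symmetry, only the CAS at $a_1$ needs to be considered.

At most one site is closer than $\sin(\pi/M)$ to any given point. So on $\mathcal B(o,D)$, the DAS at $Q=M$ satisfies
\[
\mu(w)\le\mu_-=(1-D)^{-\alpha}+(M-1)(\sin(\pi/M))^{-\alpha}.
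\]
Take $D$ so close to $1$ that some $\mu_+$ obeys $\mu_-<\mu_+<Q_1(1-D)^{-\alpha}$. For all $Q\ge Q_1$, the CAS then has $\mu_1(w)\ge\mu_+$ on a fixed set $A$ with $\nu(A)>0$.

Put $\xi_\pm=\xi_o(\mu_\pm)$, and let $F_{\Phi,w}$ be the conditional distribution function of $Z_w$. By Theorem \ref{th:concave}, $\xi_o$ is strictly increasing and $\xi_o(\mu)/\mu$ is nonincreasing. Hence $\xi_-<\xi_+$ and
\[
X^{\rm DAS}\le\int F_{\Phi,w}(\xi_-)\,\nu(dw),\qquad
X^{\rm CAS}\ge e^{-\xi_+/\mu_+}\int_AF_{\Phi,w}(\xi_+)\,\nu(dw).
\]
Rescale the plane to unit interferer density. As $\lambda_J\to0$, the disc shrinks to $o$. The two bounds then converge in law to $U_-$ and $cU_+$, where $U_\pm=F_{\Phi,o}(\xi_\pm)$ and $c=\nu(A)e^{-\xi_+/\mu_+}\in(0,1)$. It is therefore enough to find $N$ with
\begin{equation}\label{eq:goal}
\E(1-U_-)^N>\E(1-cU_+)^N.
\end{equation}
One can then choose $\epsilon$ strictly between $\E\phi(U_-)$ and $\E\phi(cU_+)$, and take $\lambda_J$ small.

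First, $\E U_+^{-s}<\infty$ for $0<s<\delta$. To see this, put $L_n=\E[e^{-nZ_o}\mid\Phi]=\prod_j(1+ny_j)^{-1}$. For $s<s'<\delta$, the generating functional of the PPP gives
\[
\E L_n^{-s'}=e^{Bn^\delta},\qquad B=\Lambda\int_0^\infty\big((1+u^{-1/\delta})^{s'}-1\big)\,du<\infty.
\]
Since $\sum_jy_j<\infty$, one has $\ln L_n=o(n)$ almost surely. So there is a first $n\ge1$ with $L_n\ge2e^{-n\xi_+}$. For this $n$,
\[
U_+\ge L_n-e^{-n\xi_+}\ge L_n/2,\qquad L_n\le L_{n-1}<2e^{-(n-1)\xi_+}.
\]
Hence $\E U_+^{-s}\le2^{s'}\sum_{n\ge1}e^{-(s'-s)(n-1)\xi_+}e^{Bn^\delta}<\infty$.

Next, multiplying all $y_j$ by $\xi_+/\xi_-$ raises the rate of the PPP $(u_j)$ to $\Lambda(\xi_+/\xi_-)^\delta$. The new process is the union of a PPP of rate $\Lambda$ and an independent PPP of positive rate. Its interference is at most $\xi_+$ only if that of each part is. Thus $U_-$ is stochastically at most $U_+U'$, where $U'$ is the analogous conditional probability for the second part and is independent of $U_+$.

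If $u'$ is the first point of the second part, then $U'\le\xi_+(u')^{1/\delta}$. Since $u'$ is exponentially distributed, $\E(U')^{-s}\to\infty$ as $s\uparrow\delta$. For some $s<\delta$, therefore,
\[
\E U_-^{-s}\ge\E U_+^{-s}\;\E(U')^{-s}>\E(cU_+)^{-s}.
\]
The expansion $x^{-s}=\sum_{N\ge0}\binom{N+s-1}{N}(1-x)^N$ on $(0,1]$ has positive coefficients. So \eqref{eq:goal} holds for some $N\ge1$. \hfill\IEEEQED

\end{document}
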